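\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C_\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\tp}{{\tt p}}
\newcommand{\tq}{{\tt q}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ombar}{\overline\omega}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Nekhoroshev exponents for time quasiperiodic perturbations with arbitrary frequency, and the Chirikov--Lochak conjecture}
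\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an analytic P-steep integrable Hamiltonian with $n$ degrees of freedom, under a small forcing with $m\ge2$ frequencies. We prove that the actions are stable for exponentially long times without any Diophantine condition on the forcing, and we improve the stability times of Bounemoura and of Bambusi, Barbieri, Giralt and Langella. In the convex case this proves the Chirikov--Lochak conjecture for $m=2$. We then construct drifting orbits for uniformly bounded families of perturbations. They show that the conjecture fails for every $m\ge3$ when $n$ is large, and that for almost every frequency the best exponent in the convex case is $1/(m+n\sqrt m)$, up to an absolute factor.
\end{abstract}

\section{Introduction}

The subject of this paper is the time during which the actions of an integrable system can withstand a small quasiperiodic forcing. We show that this time is exponentially long for every forcing frequency, we improve the known exponents, and in the convex case we find their correct order of magnitude.

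The Hamiltonians we deal with are real analytic and read
\begin{equation}\label{ham}
H(p,q,t)=h_0(p)+\e V(p,q,\nu t),\qquad (p,q)\in\cU\times\T^n,\quad \nu\in\R^m,
\end{equation}
with $\cU\subset\R^n$ open and $\T=\R/2\pi\Z$. A Nekhoroshev estimate asserts that $p$ moves by $O(\e^b)$ for $|t|\le\exp(C_*\e^{-a})$.

For autonomous perturbations of steep Hamiltonians such estimates go back to \cite{Nek}. The value $a=1/(2n)$ was obtained for quasiconvex $h_0$ in \cite{LN,Pos}, and Guzzo, Chierchia and Benettin \cite{GCB} found its counterpart for steep $h_0$. Periodic forcing was also treated in \cite{Nek}, under a generic condition called P-Steepness, which comes with indices $\alpha_1,\dots,\alpha_n\ge1$. These equal $1$ for convex $h_0$. It is convenient to write
\[
a=\frac1{2\alpha_1\cdots\alpha_{n-1}B},
\]
so that a smaller $B$ means a longer stability time.

Let now $m\ge2$ and let $\nu$ be Diophantine with exponent $\tau\ge m-1$. For convex $h_0$, Chirikov and Lochak conjectured that $B=n+1+\tau$ is admissible, with $b=a$ (see \cite{Chi,LMS} and \cite[Conjecture 1]{Bou}). Bounemoura \cite{Bou} proved the estimate with $B=(n+1)(\tau+1)$. He also treated other frequencies, with stability times depending on their arithmetic. Bambusi, Barbieri, Giralt and Langella \cite{BBGL} recently reached the same value of $B$ for all P-steep $h_0$. We know of no later improvement.

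Here we prove the following.
\begin{itemize}
\item For P-steep $h_0$ and \emph{every} $\nu\ne0$ one can take $B=(n+1)m$, and also $B=m+n(n+3)/2$. If the Hessian of $h_0$ fails to be definite at some point, one can take $B=3n+m-1$.
\item For Diophantine $\nu$ one can take $B=n+1+\tau+(2n+1)\sqrt{\tau+1}$.
\item For convex $h_0$ and every $\nu\neq0$ one can take $B=(m-1)n+m$. When $m=2$ this gives the conjecture.
\item For $h_0=\frac12\|p\|^2$, the second bound is sharp up to an absolute factor for almost every $\nu$, and the third is asymptotically sharp as $n\to\infty$ for Baire generic $\nu$. For $m\ge3$ and large $n$ the conjecture is false.
\end{itemize}

\medskip

Let us describe the argument for stability. The small divisors are $k\cdot\omega(p)+l\cdot\nu$, where $\omega=\nabla h_0$ and $(k,l)\in\Z^{n+m}$ has norm at most $K\simeq\e^{-a}$. In \cite{Bou,BBGL} the Diophantine condition keeps parallel resonances apart, and this produces the product $n\tau$. We allow such resonances to overlap, and we do not partition the action space. We follow one orbit, and enclose all the vectors that resonate during a time interval in an ellipsoid. On a suitable subinterval the ellipsoid can be replaced by a section of smaller dimension. In doing so we preserve the ratio between the oscillation of the small divisors and the number of integer points in the ellipsoid. Hence the number $K^{n+m}$ of harmonics is paid for only once. Apart from the steepness indices, the only other loss occurs when the projection of the ellipsoid on the space of the $k$'s is thin. Since this projection is spanned by integer vectors, that loss is bounded independently of $m$.

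Weighting resonances by their covolume is an idea of P\"oschel \cite{Pos}, adapted to steep systems in \cite{GCB}; our count of integer points plays the same role. Working along a single curve, and using steepness to find a time at which a divisor is large, is in the spirit of \cite{Nie,BN}.

The loss due to thin projections really occurs. A chain of $h$ resonances of the type $\omega_{i+1}\approx K\omega_i$ magnifies the width of a resonance by about $K^h$, and a forcing with several frequencies allows one to exploit this repeatedly. To turn such chains into orbits we use a Hamiltonian of Arnold's type \cite{Arn}, the variational scheme of Bessi \cite{Bes} (see also \cite{BBB}), and Mather's device of changing a closed one-form along the orbit \cite{Mat}. For the analogous optimality question in the autonomous case see \cite{ZZ}.

\medskip

Sect.~\ref{set} contains the statements and a discussion of the exponents. The facts on ellipsoids are proved in Sect.~\ref{geometric}, the normal form is applied in Sect.~\ref{analytic}, and the stability theorem is obtained in Sect.~\ref{dyn}. The drifting orbits are built in Sect.~\ref{inst}, which can be read independently.

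\section{Setting and main results}\label{set}

Throughout, $m\ge2$, $\|\cdot\|$ is the Euclidean norm and $\Pi_M$ is the orthogonal projector on a subspace $M$. We write $\cU_\sigma$ for the complex $\sigma$-neighborhood of $\cU$, $\cU^\R_\sigma$ for its real part, and $\T^d_\sigma$ for the complex strip $\max_i|\mathrm{Im}\,\theta_i|<\sigma$.

\medskip
\noindent{\bf Hypothesis 1:} $h_0$ and $V$ are real analytic and have bounded holomorphic extensions to $\cU_\sigma$ and to $\cU_\sigma\times\T^{n+m}_\sigma$ respectively, with $|V|\le1$.

\begin{definition}[\cite{Nek}]
The function $h_0$ is P-steep on a set $\mathcal V$ if there are $\xi_0>0$, $D_j>0$ and $\alpha_j\ge1$ $(j=1,\dots,n)$ such that, for all $p\in\mathcal V$, all subspaces $M\subset\R^n$ of dimension $j$ and all $\xi\in(0,\xi_0)$,
\begin{equation}\label{steep}
\max_{0<\lambda\le\xi}\ \min_{u\in M,\ \|u\|=\lambda}\big\|\Pi_M\big(\omega(p+u)-\omega(p)\big)\big\|>D_j\xi^{\alpha_j}.
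\end{equation}
\end{definition}

\noindent{\bf Hypothesis 2:} $h_0$ is P-steep on $\cU^\R_{\sigma/2}$.

\medskip
We call $h_0$ \emph{convex} if its Hessian is uniformly positive definite on $\cU_\sigma^\R$, and we then take $\alpha_j=1$ for all $j$. We call $\nu$ \emph{Diophantine with exponent $\tau$} if, for some $\Gamma>0$, one has $|l\cdot\nu|\ge\Gamma\|l\|^{-\tau}$ for all nonzero $l\in\Z^m$. Finally we set
\[
\tp_j:=\alpha_j\cdots\alpha_{n-1}\quad(1\le j<n),\qquad \tp_n:=1 .
\]

\begin{theorem}\label{main}
Assume Hypotheses 1 and 2, and let $B$ and $\beta$ be given by any of the following.
\begin{itemize}
\item[(i)] $\nu\ne0$ is arbitrary, $\beta=1$ and $\displaystyle B=n+m+\sum_{j=1}^n j/\tp_j$.
\item[(ii)] $\nu\ne0$ is arbitrary, $\beta=1$ and $B=(n+1)m$. If $h_0$ is convex, $B=(m-1)n+m$.
\item[(iii)] $\nu$ is Diophantine with exponent $\tau$, $\kappa\ge1$ is any integer, and
\[
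\beta=(\tau+1)\Big(1+\frac n\kappa\Big),\qquad B=\beta+\kappa(n+1)-1 .
\]
\end{itemize}
Put $a=1/(2\tp_1B)$ and $b=a\beta/\alpha_n$. There are $\e_*,C,C_*>0$, independent of $V$, such that for $0<\e<\e_*$ every solution with $p(0)\in\cU$ satisfies
\begin{equation}\label{nek}
\|p(t)-p(0)\|\le C\e^b\qquad\text{for}\quad |t|\le\exp(C_*\e^{-a}).
\end{equation}
In cases (i) and (ii) the constants depend on $\nu$ only through $\|\nu\|$.
\end{theorem}

Let us compare these values with $B=(n+1)(\tau+1)$, obtained in \cite{Bou,BBGL}. Since $\tau\ge m-1$, the value in (ii) is never larger. It is strictly smaller if $\tau>m-1$ or if $h_0$ is convex.

In (i) one always has $B\le m+n(n+3)/2$. More is true for the Hamiltonians that motivate P-Steepness. Suppose that the Hessian $A$ at some point of $\cU$ is not definite, so that $v\cdot Av=0$ for some $v\ne0$. For each $j<n$ there is a $j$-dimensional $M$ with $v\in M\subset(Av)^\perp$, and for it the left side of \eqref{steep} is $O(\xi^2)$. Thus $\alpha_1,\dots,\alpha_{n-1}\ge2$, and (i) gives
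\[
B\le 3n+m-1 ,
\]
which is less than $(n+1)m$ for all $m\ge3$.

In (iii) the choice $\kappa=\lceil\sqrt{\tau+1}\,\rceil$ gives
\begin{equation}\label{root}
B\le n+1+\tau+(2n+1)\sqrt{\tau+1}.
\end{equation}

The gain concerns the hypotheses and the time. On their shorter time scale, \cite{Bou,BBGL} have a larger exponent $b$. Also, for nonconvex $h_0$ with $m=2$ and $\tau=1$ we only recover the value of $a$ found in \cite{BBGL}.

\medskip

We turn to optimality. Fix $\sigma>0$ and take $h_0=\frac12\|p\|^2$. Let $B^*(n,\nu)$ be the infimum of the $B>0$ with the following property: for every ball $\cU$, estimate \eqref{nek} holds with $a=1/(2B)$ and with some $b,\e_*,C,C_*>0$ that serve for all $V$ as in Hypothesis 1. This uniformity in $V$ is part of the usual statements of Nekhoroshev's theorem \cite{Pos,Bou}, and we understand the conjecture in the same sense. Our examples use a different $V$ for each $\e$ in a sequence tending to zero.

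\begin{theorem}\label{lower}
Let $n,m\ge2$.
\begin{itemize}
\item[(a)] If $\nu$ is Diophantine, then $B^*\ge2\big\lfloor \frac{m(n-2)}{m+2}\big\rfloor$.
\item[(b)] If $\nu$ is Diophantine with every exponent $\tau>m-1$, then $B^*\ge m-1$, and $B^*\ge s(\lfloor n/2\rfloor-s-1)$ for all integers $1\le s\le\sqrt m$.
\item[(c)] For $\nu$ in a residual subset of $\R^m$, $B^*\ge s(n-2s-2)$ for all integers $1\le s\le m-1$.
\end{itemize}
\end{theorem}

\begin{corollary}
The Chirikov--Lochak conjecture holds for $m=2$. For $m\ge3$ it fails for every Diophantine $\nu$, once $n$ is large in terms of $\tau$. Moreover, for $n,m\ge2$,
\begin{align*}
\tfrac1{26}(m+n\sqrt m)\le B^*&\le3(m+n\sqrt m)&&\text{for almost every }\nu,\\
(m-1)(n-2m)\le B^*&\le(m-1)n+m&&\text{for a residual set of }\nu.
\end{align*}
\end{corollary}

\begin{proof}
For $m=2$, Theorem \ref{main}(ii) gives $a=b=1/(2(n+2))$, and $\tau\ge1$. For $m\ge3$ we have $2m/(m+2)\ge6/5$, so the bound in (a) eventually exceeds $n+1+\tau$. For instance, if $m=3$, $\tau=2$ and $n=32$, it equals $36>35$.

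Almost every $\nu$ is as in (b), and \eqref{root} gives the upper bound in the first line. If $n\ge12\sqrt m$, the choice $s=\lfloor\sqrt m\rfloor$ gives $B^*\ge n\sqrt m/8\ge(m+n\sqrt m)/9$. Otherwise $m+n\sqrt m\le26(m-1)$. The second line follows from (ii) and from (c) with $s=m-1$.
\end{proof}

We make no claim of optimality for nonconvex $h_0$.

\section{Geometric construction}\label{geometric}

In Sects.~\ref{geometric}--\ref{dyn}, $K$ is a large integer. The constants implied by $\lesssim$, $\gtrsim$, $\simeq$ may depend on $n,m,\sigma,h_0,\|\nu\|$, and in case (iii) on $\Gamma,\tau,\kappa$. They never depend on $K$, $\e$, $V$ or the solution.

\subsection{Preliminaries}

Let $d=n+m$. We write $w=(k,l)\in\R^n\times\R^m$, $\pr w=k$ and $\Omega(p)=(\omega(p),\nu)$, so that the small divisors are $w\cdot\Omega(p)$. By Cauchy's estimates $\|\Omega\|\simeq1$ on $\cU^\R_{\sigma/2}$. The closed ball of radius $K$ about the origin of $\R^n$ is denoted by $\cB_K$.

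Let $S$ be a compact, convex, symmetric subset of an $s$-dimensional subspace $L\subset\R^d$, and assume that $S\cap\Z^d$ spans $L$. Let $v$ be the volume of $S$ divided by the covolume of $L\cap\Z^d$. The inequalities of van der Corput and Blichfeldt \cite{GL,Bli} state that $2^{-s}v\le\#(S\cap\Z^d)\le s!\,v+s$. Since $v\ge2^s/s!$, they give
\begin{equation}\label{count}
\#(S\cap\Z^d)\simeq v .
\end{equation}

\begin{definition}
A \emph{$K$-ellipsoid} is a closed solid ellipsoid $E$, centered at the origin of a subspace $L\subset\R^d$, such that $E\cap\Z^d$ spans $L$ and $\pr E\subset\cB_K$. We allow $E=\{0\}$. We attach to it
\begin{gather*}
M=\pr L,\qquad j=\dim M,\qquad e=\dim(L\cap\ker\pr),\\
N=\#(E\cap\Z^d),\qquad \Theta=\frac{\vol(\pr E)}{\vol(\cB_K\cap M)},
\end{gather*}
with $\Theta=1$ if $j=0$. We call $E$ \emph{round} if $\pr E=\cB_K\cap M$. We call it \emph{almost round} if $\pr E$ contains a centered ball of radius $\gtrsim K$ of a subspace of codimension at most one in $M$. A \emph{section} of $E$ is a $K$-ellipsoid $E'=E\cap L'$ with $L'\subsetneq L$; its data are denoted by $M',j',e',N',\Theta'$.
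\end{definition}

The admissible modules of \cite{Bou,BBGL} correspond to $e=0$. As $\pr E$ contains $j$ independent integer vectors and its semiaxes are at most $K$, we have
\begin{equation}\label{theta}
K^{-j}\lesssim\Theta\le1,\qquad \pr E\supset\Theta\,(\cB_K\cap M).
\end{equation}

\begin{lemma}[Shapes]\label{shapes}
Let $E$ be a $K$-ellipsoid and $E'$ a section of it.
\begin{itemize}
\item[(a)] $E$ is contained in a round $K$-ellipsoid of $L$ having $\lesssim N/\Theta\lesssim K^nN$ integer points. We call it the rounding of $E$.
\item[(b)] If $j'=j$, then $\pr E'\supset(\Theta'/\Theta)\pr E$.
\item[(c)] If $e'=e$ and $E$ is round (or almost round), then so is $E'$.
\item[(d)] If $e'=e-1$ and $E$ is round, then $E'$ is almost round.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_0=L\cap\ker\pr$, and let $L_1$ be its orthogonal complement in $L$ for the quadratic form defining $E$. Then $\pr:L_1\to M$ is an isomorphism, and
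\[
E=\{w_0+w_1\in L_0\oplus L_1:\ F_0(w_0)+F_1(\pr w_1)\le1\},
\]
where $F_0,F_1$ are positive quadratic forms and $\pr E=\{F_1\le1\}$. Replacing $F_1(k)$ by $\|k\|^2/K^2$ enlarges $E$ and multiplies its volume by $1/\Theta$. So (a) follows from \eqref{count}.

For (b), take coordinates in which $\pr E$ is the unit ball. The semiaxes of $\pr E'$ are then at most $1$ and have product $\Theta'/\Theta$. In (c) we have $L_0\subset L'$, hence $\pr E'=M'\cap\pr E$. In (d), put $L_1'=L_1\cap\pr^{-1}M'$. Then $L'$ is a hyperplane of $L_0\oplus L_1'$, so it meets $L_1'$ in codimension at most one. On $L_1$ the ellipsoid $E$ is given by $\|\pr w\|\le K$, and the claim follows.
\end{proof}

\subsection{Removing resonances}

\begin{lemma}[Cutting]\label{cut}
Let $E$ be a $K$-ellipsoid, $\Omega\in\R^d$ and $0<Y\le X:=\max_{w\in E}|w\cdot\Omega|$. There are $y\in(0,Y]$ and a section $E'$ such that
\begin{equation}\label{cut.eq}
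|w\cdot\Omega|\ge y\quad\text{for all } w\in(E\setminus E')\cap\Z^d,\qquad \frac y{N'}\gtrsim\frac YN .
\end{equation}
If $Y=X$, one can require in addition that $|w\cdot\Omega|\le y$ on $E'$.
\end{lemma}

\begin{proof}
It is enough to treat $Y=X$; in general one then multiplies $y$ by $Y/X$. Let $y$ be the least number such that the integer points of $S=\{w\in E:|w\cdot\Omega|\le y\}$ span $L$. Then $0<y\le X$. The integer points of $E$ with $|w\cdot\Omega|<y$ span a proper subspace $L'$, and $E'=E\cap L'$ is a section with the first property in \eqref{cut.eq}. Since $\vol S\simeq(y/X)\vol E$, \eqref{count} gives
\[
\#(S\cap\Z^d)\lesssim (y/X)N .
\]
Let $X'=\max_{E'}|w\cdot\Omega|$. If $X'\le y$, then $E'\subset S$ and we are done.

If $X'>y$, the volume of $S\cap L'$ is $\simeq(y/X')\vol E'$, and \eqref{count} in $L'$ gives $(y/X')N'\lesssim\#(S\cap\Z^d)$. Hence $X'/N'\gtrsim X/N$. In this case we repeat the construction with $E'$ in place of $E$. The new threshold is smaller than $y$, so the points already discarded still satisfy the first property. The dimension drops each time, so the case $X'\le y$ occurs after at most $d$ rounds.
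\end{proof}

\subsection{The initial ellipsoid}

Fix $p_0\in\cU$. We look for $\rho_0>0$ and a $K$-ellipsoid $E$ such that
\begin{equation}\label{start}
|w\cdot\Omega(p_0)|\ge2K\rho_0\qquad\text{for all } w\in\Z^d\setminus E\text{ with }\|w\|\le K .
\end{equation}

\begin{lemma}[Arbitrary frequency]\label{start.any}
If $\nu\ne0$, one can fulfill \eqref{start} with $\rho_0\le1/K$, $\rho_0/N\gtrsim K^{-d}$ and $e\le m-1$. Furthermore, $\Theta\gtrsim1$ if $e=m-1$, and $E$ is almost round if $e=m-2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cut} to the ball of radius $K$ of $\R^d$, with $\Omega=\Omega(p_0)$ and $Y=X=K\|\Omega\|$. Call $E$ the resulting section and $L$ its span. Some vector of the standard basis is not in $L$, so $y\le\|\Omega\|$. Then $\rho_0=y/(2K\max\{1,\|\Omega\|\})$ satisfies \eqref{start} and the two bounds on $\rho_0$.

By the last assertion of Lemma \ref{cut}, $\|\Pi_L\Omega\|\le y/K$. So the vector $(\omega',\nu')=\Omega-\Pi_L\Omega$, which is orthogonal to $L$, has $\|\nu'\|\ge\|\nu\|/2$ for large $K$. The space
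\[
W=\big\{\big(k,\,-(k\cdot\omega')\nu'/\|\nu'\|^2\big):k\in\R^n\big\}
\]
has codimension $m-1$ in $(\omega',\nu')^\perp$, and $\|w\|\lesssim\|\pr w\|$ on $W$. Therefore $\pr E$ contains a ball of radius $\gtrsim K$ of $\pr(L\cap W)\subset M$, and this subspace has dimension at least $j+e-(m-1)$. The remaining claims follow.
\end{proof}

\begin{lemma}[Diophantine frequency]\label{start.dio}
In case (iii) of Theorem \ref{main} one can fulfill \eqref{start} with $\rho_0=cK^{-\beta}$, for a constant $c\in(0,1]$, and with a round $E$ having $e\le\kappa-1$ and $N\lesssim K^{n+\kappa-1}$.
\end{lemma}

\begin{proof}
Let $L$ be spanned by the $w\in\Z^d$ with $\|w\|\le K$ and $|w\cdot\Omega(p_0)|<2K\rho_0$. With $L_0=L\cap\ker\pr$, put
\[
E=\{w\in L:\ \|\Pi_{L_0}w\|^2+\|\pr w\|^2\le K^2\}.
\]
This is a round $K$-ellipsoid containing all $w\in L$ with $\|w\|\le K$, so \eqref{start} holds. Its integer points have $\lesssim K^j$ different projections, and each fiber contains $\lesssim K^e$ of them. Thus $N\lesssim K^{j+e}$, and only the bound on $e$ remains.

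Suppose $e\ge\kappa$, and choose independent $w_1,\dots,w_{j+\kappa}$ among the generators of $L$. There are at least $R^{j+\kappa}$ integer combinations of them with coefficients in $[0,R]$, and their projections take $\lesssim(RK)^j$ values. For a suitable $R\simeq K^{n/\kappa}$ two projections coincide. The difference of the two combinations is a vector $(0,l)\ne0$ with
\[
\|l\|\lesssim K^{1+n/\kappa},\qquad |l\cdot\nu|\lesssim K^{1+n/\kappa}\rho_0=cK^{-\tau(1+n/\kappa)}.
\]
For small $c$ this violates the Diophantine condition.
\end{proof}

\section{Analytic part}\label{analytic}

We introduce angles $\phi=\nu t$ and conjugate actions $J\in\R^m$. With $P=(p,J)$ and $\tilde h(P)=h_0(p)+\nu\cdot J$, the system \eqref{ham} becomes the autonomous system $\tilde h+\e V$. Let $\cC\ge1$ bound the Hessian of $h_0$ on $\cU_{\sigma/2}$. For $D\subset\R^d$ and a function $f$ with Fourier coefficients $f_w$, let
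\[
|f|_{r,s}=\sup_{P\in D_r}\sum_{w\in\Z^d}|f_w(P)|\exp(s\|w\|_1).
\]

\begin{lemma}[Normal Form Lemma of \cite{Pos}]\label{NF}
Let $\Lambda$ be a sublattice of $\Z^d$. Suppose that $|w\cdot\nabla\tilde h|\ge\eta$ on $D$ for all $w\in\Z^d\setminus\Lambda$ with $\|w\|_1\le K$. Let $\tilde h$ and $f$ be real analytic on $D_r\times\T^d_s$, with $\|\partial^2\tilde h\|\le\cC$ and
\[
|f|_{r,s}\le\e'\le\frac{\eta r}{9\cdot2^7K},\qquad r\le\frac{8\eta}{9\cC K},\qquad Ks\ge6 .
\]
Then there is a real analytic symplectic change of variables $\Psi:D_{r/2}\times\T^d_{s/6}\to D_r\times\T^d_s$, moving the actions by at most $r/64$, such that $(\tilde h+f)\circ\Psi=\tilde h+Z+f_*$. The harmonics of $Z$ belong to $\Lambda$, and
\[
|Z|_{r/2,s/6}\le2\e',\qquad |f_*|_{r/2,s/6}\le\e'\exp(-Ks/6).
\]
\end{lemma}

We take $s=\sigma/2$ and $f=\e V$, so that we may choose $\e'\simeq\e$. We set
\[
r=\delta:=C_1\sqrt\e,\qquad \eta:=2\cC K\delta .
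\]
With a suitable constant $C_1$ the numerical conditions of the lemma hold for large $K$. We always assume that $\e$ is small.

Until the end of Sect.~\ref{dyn} we consider a solution defined on a compact interval $I_0\ni0$, such that
\begin{equation}\label{standing}
p(0)=p_0\in\cU,\qquad |I_0|\le\exp(\sigma K/24),\qquad \max_{t\in I_0}\|p(t)-p_0\|\le\min\{\sigma/8,\xi_0/2\}.
\end{equation}

\begin{definition}
A $K$-ellipsoid $E$ \emph{controls} a compact interval $I\subset I_0$ if it contains every $w\in\Z^d$ such that $\|w\|\le K$ and $|w\cdot\Omega(p(t))|<\eta$ for some $t\in I$.
\end{definition}

If $e=0$, there is a unique $\ombar\in M$ with $(\ombar,\nu)\perp L$. It is the center of \cite{BBGL}, and it satisfies
\begin{equation}\label{center}
w\cdot\Omega(p)=k\cdot(\omega(p)-\ombar)\qquad\text{for all } w=(k,l)\in L.
\end{equation}

\begin{proposition}\label{plane}
If $E$ controls $I$, there is a continuous curve $\tilde p:I\to\R^n$, lying in an affine subspace parallel to $M$, with $\|\tilde p-p\|\le\delta$. If moreover $e=0$, the oscillation of $h_0(\tilde p)-\ombar\cdot\tilde p$ on $I$ is $\lesssim\delta^2$.
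\end{proposition}

\begin{proof}
Use Lemma \ref{NF} with $D=p(I)\times\R^m$ and $\Lambda=L\cap\Z^d$. For $P_0\in D$, consider the connected real set $\{\|P-P_0\|<\delta/4\}\times\T^d$. The image of the real domain of $\Psi$ meets it in a nonempty open subset. This subset is also relatively closed, since $\Psi$ moves the actions by at most $\delta/64$. Hence the image contains $D\times\T^d$, and the solution can be read in the new variables during all of $I$.

Let $P'(t)$ be the new actions, fix $t_0\in I$, and set
\[
(\tilde p,\tilde J)=\tilde P(t):=P'(t_0)+\Pi_L\big(P'(t)-P'(t_0)\big).
\]
Only $f_*$ contributes to the component of $\dot P'$ orthogonal to $L$. So $\|\tilde P-P'\|\lesssim\e|I|\exp(-\sigma K/12)\le\e$, and the first claim follows. By conservation of energy, $\tilde h(P')$ oscillates by $\lesssim\e$, and then so does $\tilde h(\tilde P)$. If $e=0$, the quantity $\ombar\cdot\tilde p+\nu\cdot\tilde J$ is constant, which gives the second claim.
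\end{proof}

\section{Dynamical argument}\label{dyn}

We measure the motion during $I$ in three ways:
\begin{gather*}
R(I)=\diam p(I),\qquad \rho(I,E)=\diam\Pi_M\omega(p(I)),\\
\xi(I,E)=\frac1K\max_{t,t'\in I}\ \max_{k\in\pr E}\big|k\cdot\big(\omega(p(t))-\omega(p(t'))\big)\big| .
\end{gather*}
By \eqref{theta},
\begin{equation}\label{three}
\Theta\rho\le\xi\le\rho\le\cC R .
\end{equation}
We write $x\gg\delta$ if $x\ge G\delta$ for a sufficiently large constant $G$. The constants in the conclusions below do not depend on $G$.

\begin{lemma}[Steepness]\label{l.steep}
Let $E$ control $I$. If $j=0$, then $R\le2\delta$. If $j\ge1$ and $(R/N)^{\alpha_j}\gg\delta$, then $\rho/N\gtrsim(R/N)^{\alpha_j}$.
\end{lemma}

\begin{proof}
If $j=0$, the curve $\tilde p$ is constant. In the second case $R\gg\delta$, so $\tilde p(I)$ has diameter at least $R/2$. For a suitable $t_0$, it therefore meets every sphere of $\tilde p(t_0)+M$ with center $\tilde p(t_0)$ and radius at most $R/2$. By \eqref{steep},
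\[
\rho\ge D_j(R/2)^{\alpha_j}-2\cC\delta\gtrsim R^{\alpha_j}.
\]
It remains to use $N\le N^{\alpha_j}$.
\end{proof}

In the convex case, conservation of energy makes up for one thin direction.

\begin{lemma}[Convexity]\label{l.convex}
Let $h_0$ be convex, and let $E$ be almost round with $e=0$ and $j\geq1$. If $E$ controls $I$ and $R\gg\delta$, then $|w\cdot\Omega(p(t))|\gtrsim KR$ for some $t\in I$ and $w\in E$.
\end{lemma}

\begin{proof}
Write $M=M_1\oplus\R v$, where $v$ is a unit vector orthogonal to $M_1$ and $\pr E$ contains a ball of $M_1$ of radius $\gtrsim K$. Let $g(p)=h_0(p)-\ombar\cdot p$ and $\zeta=\max_I\|\Pi_{M_1}\nabla g(\tilde p)\|$. By \eqref{center} and $\|\tilde p-p\|\le\delta$, it is enough to prove $\zeta\gtrsim R$.

Take $p_1,p_2\in\tilde p(I)$ at distance at least $R/2$, and write $p_2-p_1=u+zv$ with $u\in M_1$. For some $c>0$, convexity gives
\[
2\zeta\|u\|\ge u\cdot\big(\nabla g(p_2)-\nabla g(p_1)\big)\ge c\|u\|^2-\cC\|u\|\,|z| .
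\]
Thus $R\lesssim\zeta+|z|$, and we may assume $|z|\gtrsim R$. By continuity there is $p_3\in\tilde p(I)$ with $p_1+p_2-2p_3\in M_1$. Both $p_1$ and $p_2$ are at distance at least $|z|/2$ from $p_3$. Expanding $g$ at $p_3$ we get, for some $c'>0$,
\[
g(p_1)+g(p_2)-2g(p_3)\ge\nabla g(p_3)\cdot(p_1+p_2-2p_3)+c'z^2 .
\]
By Proposition \ref{plane} this yields $R^2\lesssim\delta^2+\zeta R$, hence $\zeta\gtrsim R$.
\end{proof}

\begin{lemma}[One step]\label{step}
Let $E$ control $I$. Let $\lambda(\cdot)=\xi(\cdot,E)$; under the assumptions of Lemma \ref{l.convex} one may instead take $\lambda(\cdot)=\cC R(\cdot)$. If $\lambda(I)/N\gg\delta$, there is a section $E'$ which controls an interval $I'\subset I$ with
\[
\lambda(I')/N'\gtrsim\lambda(I)/N .
\]
\end{lemma}

\begin{proof}
There are $t_*\in I$ and a constant $c\le1$ such that
\[
\max_{w\in E}|w\cdot\Omega(p(t_*))|\ge Y:=cK\lambda(I).
\]
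For the first choice of $\lambda$ this is the triangle inequality, and for the second it is Lemma \ref{l.convex}. Let $y$ and $E'$ be given by Lemma \ref{cut}. By continuity there is an interval $I'$ with $t_*\in I'\subset I$ and $\lambda(I')=y/(2K)$. It satisfies the stated inequality. For $w\in(E\setminus E')\cap\Z^d$ and $t\in I'$,
\[
|w\cdot\Omega(p(t))|\ge y-K\xi(I',E)\ge y/2\ge\eta ,
\]
because $y\gtrsim K\lambda(I)/N$. So $E'$ controls $I'$.
\end{proof}

There are two ways of iterating this step. Either we keep the thin ellipsoids and pay when $j$ drops, or we round them and pay when $e$ drops.

\begin{proposition}\label{descent}
Let $E$ control $I$, and assume $\diam\omega(p(I))\gtrsim K^{-\gamma}N$ with $\gamma>0$. Then $\delta\gtrsim K^{-\tp_1B}$ in each of the following cases:
\begin{itemize}
\item[(a)] $B=\gamma+\sum_{i=1}^n i/\tp_i$;
\item[(b)] $E$ is round and $B=\gamma+ne$;
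\item[(c)] $h_0$ is convex, $E$ is either round or almost round with $e=0$, and $B=\gamma+n\max\{e-1,0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume on the contrary that $K^{-\tp_1B}\gg\delta$. We replace $(I,E)$ repeatedly by new pairs, in which the ellipsoid still controls the interval and has smaller dimension. After at most $d$ steps we shall reach a pair with $j=0$ and $R\gtrsim K^{-\tp_1B}$, contradicting Lemma \ref{l.steep}. Every quantity that the previous lemmas require to be $\gg\delta$ will be $\gtrsim K^{-\tp_1B}$, so they can be applied.

(a) Define $\gamma_n=\gamma+n$ and $\gamma_j=\alpha_j\gamma_{j+1}+j$ for $1\le j<n$. Then $\gamma_n\le\dots\le\gamma_1=\tp_1B$. As long as $j\ge1$ we maintain
\begin{equation}\label{inv.a}
\frac{\xi}{N\Theta}\gtrsim K^{j-\gamma_j}.
\end{equation}
For $1\le j<n$, by \eqref{three} and Lemma \ref{l.steep}, this is a consequence of
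\begin{equation}\label{entry}
R/N\gtrsim K^{-\gamma_{j+1}} .
\end{equation}
The initial pair satisfies \eqref{inv.a} if $j=n$, and \eqref{entry} if $j<n$.

Assume \eqref{inv.a}. Then $\xi/N\gtrsim K^{-\gamma_j}$ by \eqref{theta}, and Lemma \ref{step} gives $(I',E')$ with $\xi(I',E)/N'\gtrsim\xi(I,E)/N$. If $j'=j$, Lemma \ref{shapes}(b) shows that $\xi(I',E')/\Theta'\ge\xi(I',E)/\Theta$, so the new pair satisfies \eqref{inv.a}. If $j'<j$, then $R(I')/N'\gtrsim K^{-\gamma_j}\ge K^{-\gamma_{j'+1}}$, so the new pair satisfies \eqref{entry}. We end with \eqref{entry} for $j=0$, as wanted.

(b) Let $e_0$ be the initial value of $e$. As long as $j\ge1$ we maintain that $E$ is round, so that $\xi=\rho$, and that
\begin{equation}\label{inv.b}
\rho/N\gtrsim K^{-\tp_j(\gamma+n(e_0-e))}.
\end{equation}
Initially this is the assumption if $j=n$, and follows from Lemma \ref{l.steep} if $1\le j<n$; if $j=0$ there is nothing to do. Apply Lemma \ref{step}. If $e'=e$, the section is round. If $e'<e$, replace it by its rounding, which multiplies $N'$ by a factor $\lesssim K^n$. In both cases
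\[
\cC R(I')/N'\ge\rho(I',E)/N'\gtrsim K^{-\tp_j(\gamma+n(e_0-e'))}.
\]
If $j'=j$, this is \eqref{inv.b} for the new pair. If $1\le j'<j$, we obtain \eqref{inv.b} from Lemma \ref{l.steep} and $\alpha_{j'}\tp_j\le\tp_{j'}$. If $j'=0$, we have finished.

(c) Now $\tp_j=1$ for all $j$. Proceed as in (b) while $e\ge1$, but omit the rounding in a step which goes from $e=1$ to $e'=0$. At most $\max\{e_0-1,0\}$ roundings are made, so $R/N\gtrsim K^{-B}$ throughout. If $j=0$ has not been reached, we arrive at $e=0$ with an almost round ellipsoid, by Lemma \ref{shapes}(d). From then on we use Lemma \ref{step} with $\lambda=\cC R$. This preserves the bound on $R/N$, and by Lemma \ref{shapes}(c) the sections remain almost round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\lfloor(G\delta)^{-1/(\tp_1B)}\rfloor$, with $G$ a large constant. Then $K^{-\tp_1B}\ge G\delta$, and $K$ is of order $\e^{-a}$. Put $R_0=(K^{-\beta}/D_n)^{1/\alpha_n}$, which is of order $\e^b$. We show that $\|p(t)-p_0\|<R_0$ for $|t|\le\exp(\sigma K/24)$.

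If not, let $I_0$ be the interval between $0$ and the first time, in the past or in the future, at which the distance equals $R_0$. Then \eqref{standing} holds for small $\e$, and \eqref{steep} with $M=\R^n$ gives $\diam\omega(p(I_0))\ge K^{-\beta}$. Take $\rho_0$ and $E$ from Lemma \ref{start.any} in cases (i) and (ii), and from Lemma \ref{start.dio} in case (iii). We have $K^{-B}\lesssim\rho_0\le K^{-\beta}$. Choose $I\subset I_0$ containing $0$ with $\diam\omega(p(I))=\rho_0$. Since $K\rho_0\ge\eta$, \eqref{start} shows that $E$ controls $I$.

We claim that $\delta\gtrsim K^{-\tp_1B}$, with a constant independent of $G$. For large $G$ this is a contradiction.

In case (i) use Proposition \ref{descent}(a) with $\gamma=d$. In case (iii) use part (b) with $\gamma=\beta+n+\kappa-1$ and $e\le\kappa-1$.

In case (ii), pass to the rounding of $E$. Then either $e=m-1$ and $\gamma=d$, or $e\le m-2$ and $\gamma=d+n$. In both situations $\gamma+ne\le(n+1)m$, so part (b) applies. If $h_0$ is convex, part (c) gives a value at most $d+n(m-2)=(m-1)n+m$, unless $m=2$ and $e=0$. In that last situation $E$ itself is almost round, and we apply part (c) to it with $\gamma=d$.
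\end{proof}

\section{Drifting orbits}\label{inst}

Here $h_0=\frac12\|p\|^2$, and we write $p=(x,p_n)$ and $q=(\vartheta,Q)$, with $x\in\R^{n-1}$ and $\vartheta\in\T^{n-1}$. The integer $K$ tends to infinity along a sequence, and constants may depend on everything except $K$. We write $\tO(y)$ for a quantity bounded in modulus by $K^{O(1)}y$.

\subsection{From resonant paths to orbits}

\begin{definition}
Let $\eta>0$ and let $C_0$ be a constant. A vector $w=(k,l)\in\Z^{n-1}\times\Z^m$ is \emph{resonant at $x$} if $\|w\|\le C_0K$ and $|k\cdot x+l\cdot\nu|\le\eta$. A segment is \emph{resonant} if its direction lies in the span of the components $k$ of the vectors that are resonant at all of its points. A \emph{resonant path} is a polygonal line made of $\tO(1)$ resonant segments.

A \emph{clock} for the path is a relation $\sum_ib_iw_i=(0,l)$ with boundedly many terms, in which the $w_i$ are resonant along the whole path, the $b_i=\tO(1)$ are integers, and $|l\cdot\nu|\ge K^{-O(1)}$.
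\end{definition}

A clock allows energy to be exchanged with the forcing while $x$ stays fixed. It thus removes the obstruction used in Lemma \ref{l.convex}.

\begin{proposition}\label{orbits}
Let $B>0$. Suppose that for arbitrarily large $K$, with $\eta\simeq K^{-B}$, there is a resonant path with a clock, contained in a fixed ball, whose endpoints are at distance $\gtrsim1$. Then $B^*\ge B$.
\end{proposition}

\begin{proof}
Let $\mu=K^{-K}$ and
\begin{gather*}
H=\tfrac12\|p\|^2-\eta^2(1-\cos Q)\big(1+\mu f(\vartheta,\nu t)\big),\\
f(\vartheta,\phi)=\sum_{\|w\|\le C_0K}\big(1-\cos(k\cdot\vartheta+l\cdot\phi)\big)\ge0 .
\end{gather*}
Since $\mu f\to0$ on every complex strip, Hypothesis 1 holds with $\e\simeq\eta^2$. We shall find a solution that starts in a fixed ball and along which $x$ moves by $\gtrsim1$ in a time $\mu^{-O(1)}=\exp(O(K\log K))$. Its initial time can be brought to $0$ by translating $\phi$. This suffices: if $a>1/(2B)$, then $\e^{-a}\simeq K^{2aB}$ grows faster than $K\log K$.

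Use $\eta t$ as the new time and put $\tilde\nu=\nu/\eta$. Then $x=\eta\dot\vartheta$, and the Lagrangian is
\[
\mathcal L=\tfrac12\|\dot\vartheta\|^2+\tfrac12\dot Q^2+U,\qquad U=(1-\cos Q)\big(1+\mu f(\vartheta,\tilde\nu t)\big).
\]
We write $\psi_w(\vartheta,t)=k\cdot\vartheta+t\,l\cdot\tilde\nu$.

\smallskip
{\sc Step 1: the functional.} Cut each side of the path into $\mu^{-2}$ equal parts. Call the resulting points $x_0,\dots,x_{\mathcal N}$, so that $\mathcal N\le\mu^{-3}$. Let $c_i=x_i/\eta$, and let $W_i$ be the set of vectors resonant at $x_i$. By Cramer's rule,
\[
c_i-c_{i-1}=\sum_{w\in W_i}\chi_{i,w}\,k,\qquad \chi_{i,w}=\tO(\mu^2).
\]
By Dirichlet's theorem there is $T$, with $\mu^{-4}\le T\le\mu^{-O(1)}$, such that $T\tilde\nu$ is within $\mu^4$ of $2\pi\Z^m$. Hence
\begin{equation}\label{return}
\mathrm{dist}(iT\tilde\nu,2\pi\Z^m)\le\mu\qquad(0\le i\le\mathcal N).
\end{equation}
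For $1\le i\le\mathcal N$ define
\begin{gather*}
G_i(\vartheta,t)=\chi_i(t-iT)-\sum_{w\in W_i}\chi_{i,w}\arcsin(\sin\psi_w),\\
\chi_i=\tfrac12\big(\|c_i\|^2-\|c_{i-1}\|^2\big)+\sum_{w\in W_i}\chi_{i,w}\,l\cdot\tilde\nu .
\end{gather*}
On the open set where $\cos\psi_w>0$ for all $w\in W_i$,
\begin{equation}\label{dG}
dG_i=-(c_i-c_{i-1})\cdot d\vartheta+\tfrac12\big(\|c_i\|^2-\|c_{i-1}\|^2\big)dt .
\end{equation}

Let $\gamma=l\cdot\tilde\nu$, with $l$ the vector of the clock; then $1/\gamma=\tO(1)$. Fix $t_0=0$ and $t_{\mathcal N+1}=(\mathcal N+1)T$. We consider times $t_1,\dots,t_{\mathcal N}$ with $|t_i-iT|\le\pi/|\gamma|$, together with $H^1$ curves $(\vartheta,Q):[t_0,t_{\mathcal N+1}]\to\T^{n-1}\times\R$ such that $Q(t_i)=(2i+1)\pi$ for $0\le i\le\mathcal N+1$. Among these we minimize
\[
\mathcal A=\sum_{i=0}^{\mathcal N}\int_{t_i}^{t_{i+1}}\Big(\tfrac12\|\dot\vartheta-c_i\|^2+\tfrac12\dot Q^2+U\Big)dt+\sum_{i=1}^{\mathcal N}G_i(\vartheta(t_i),t_i).
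\]
A minimizer exists by the direct method. Note that $G_i=\tO(\mu^2)$ for the allowed times.

\smallskip
{\sc Step 2: between two passages.} On $(t_i,t_{i+1})$ the minimizer solves the Euler--Lagrange equations of $\mathcal L$. We claim that there
\begin{equation}\label{between}
(2i+1)\pi<Q<(2i+3)\pi .
\end{equation}
Suppose that $Q(t)=(2i+1)\pi$ at an interior time. Reflecting $Q$ about this value on $[t_i,t]$ gives another minimizer, which must also be smooth at $t$. So $\dot Q(t)=0$. By uniqueness for $\ddot Q=(1+\mu f)\sin Q$, the function $Q$ is then constant on $[t_i,t_{i+1}]$, which is absurd. The other bound is proved in the same way.

Each integral in $\mathcal A$ is $O(1)$. Indeed, we can compare with a curve having the same endpoints, in which $\dot\vartheta=c_i+O(1/T)$ and $Q=(2i+2)\pi$ except during the first and the last unit of time. By \eqref{between}, there is therefore a time $s_i$ within $T/10$ of $(i+\frac12)T$ such that $Q(s_i)=(2i+2)\pi+O(T^{-1/2})$.

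\smallskip
{\sc Step 3: the phases at a passage.} Fix $1\le i\le\mathcal N$ and subtract $2\pi i$ from $Q$. The separatrix $Q_*(t)=4\arctan(\exp t)$ solves $\dot Q=2\sin(Q/2)$ and has action $8$. The Melnikov potential is
\begin{align*}
\mathcal M(\vartheta,t)&=\int_\R(1-\cos Q_*(u))\,f\big(\vartheta+c_iu,\tilde\nu(t+u)\big)\,du\\
&=\sum_{\|w\|\le C_0K}\big(4-g(k\cdot c_i+l\cdot\tilde\nu)\cos\psi_w(\vartheta,t)\big),
\end{align*}
where $g(\lambda)=2\pi\lambda/\sinh(\pi\lambda/2)>0$.

We build a competitor on $[s_{i-1},s_i]$, with passage time $iT$. For $|t-iT|\le T/10$ let $Q=Q_*(t-iT)$, and let $\vartheta$ vanish at $iT$, with velocity $c_{i-1}$ before and $c_i$ after. As in Step 2, this piece can be joined to the minimizer at $s_{i-1}$ and $s_i$, now at a cost $O(1/T)$. The contribution of the competitor to $\mathcal A$, including $G_i$, is at most $8+\mu\mathcal M(0,iT)+\tO(\mu^2)$.

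For the minimizer we use the identity
\[
\tfrac12\dot Q^2+1-\cos Q=\tfrac12\big(\dot Q-2\sin(Q/2)\big)^2+2\sin(Q/2)\,\dot Q .
\]
The integral of the last term over $[s_{i-1},s_i]$ is $8+O(1/T)$. Let $c(t)=c_{i-1}$ for $t<t_i$ and $c(t)=c_i$ for $t>t_i$. Minimality gives
\begin{multline}\label{compare}
\int_{s_{i-1}}^{s_i}\Big(\tfrac12\|\dot\vartheta-c(t)\|^2+\tfrac12\big(\dot Q-2\sin(Q/2)\big)^2+\mu(1-\cos Q)f\Big)dt\\
\le\mu\mathcal M(0,iT)+\tO(\mu^2).
\end{multline}
The three terms on the left are nonnegative, and the right side is $\tO(\mu)$. By the inequalities of Cauchy--Schwarz and Gronwall, for $|u|\le\frac14\log(1/\mu)$,
\[
Q(t_i+u)=Q_*(u)+\tO(\mu^{1/4}),\qquad \vartheta(t_i+u)=\vartheta(t_i)+c_iu+\tO(\mu^{1/2}).
\]
Keep only the third term of \eqref{compare}, and only these times. As $f$ and $\partial_\vartheta f$ are $\tO(1)$, we obtain $\mathcal M(\vartheta(t_i),t_i)\le\mathcal M(0,iT)+\tO(\mu^{1/4})$. By \eqref{return} this means
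\[
\sum_{\|w\|\le C_0K}g(k\cdot c_i+l\cdot\tilde\nu)\big(1-\cos\psi_w(\vartheta(t_i),t_i)\big)=\tO(\mu^{1/4}).
\]
All the summands are nonnegative, and for $w\in W_i$ the argument of $g$ lies in $[-1,1]$. Hence
\begin{equation}\label{phases}
\psi_w(\vartheta(t_i),t_i)=\tO(\mu^{1/8})\pmod{2\pi}\qquad\text{for all }w\in W_i .
\end{equation}

\smallskip
{\sc Step 4: conclusion.} The clock expresses $\gamma t$ as $\sum_j b_j\psi_{w_j}$. By \eqref{phases} and \eqref{return}, $\gamma(t_i-iT)=\tO(\mu^{1/8})$ modulo $2\pi$. So $|t_i-iT|<\pi/|\gamma|$.

By \eqref{between}, $Q-(2i+1)\pi$ changes sign at $t_i$. Thus any curve uniformly close to the minimizer takes the value $(2i+1)\pi$ at a time close to $t_i$, and is an allowed competitor. On such curves, with fixed endpoints, \eqref{dG} and \eqref{phases} show that $\mathcal A-\int\mathcal L\,dt$ is constant. The minimizer is therefore a local minimizer of the true action, hence a solution.

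By Step 2, the first and the last interval each contain a time at which the integrand of $\mathcal A$ is $O(1/T)$. At these two times $p=(x_0,0)+o(1)$ and $p=(x_{\mathcal N},0)+o(1)$. In the original time they are at most $(\mathcal N+1)T/\eta\le\mu^{-O(1)}$ apart.
\end{proof}

\subsection{Construction of resonant paths}

We describe resonant vectors by the corresponding linear relations between $x$ and $\nu$. Integer parts of vectors are taken componentwise, and coordinates of $x$ that are not mentioned stay at zero.

A combination $l\cdot\nu$ with very large $l$ can be stored in a few coordinates by Horner's rule. Suppose $\|l\|\lesssim K^u$ and $|l\cdot\nu|\lesssim1$. Put $l^{(i)}=\lfloor K^{i-u}l\rfloor$ and $z_i=l^{(i)}\cdot\nu$ for $1\le i\le u$. The $z_i$ are bounded, $z_u=l\cdot\nu$, and
\begin{equation}\label{horner}
z_1-l^{(1)}\cdot\nu=0,\qquad z_i-Kz_{i-1}-\big(l^{(i)}-Kl^{(i-1)}\big)\cdot\nu=0\quad(2\le i\le u).
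\end{equation}
These relations have integer coefficients of size $O(K)$, and their components $k$ span the $u$ coordinates involved. Their sum with weights $K^{u-i}$ is $z_u-l\cdot\nu$. We call $(z_1,\dots,z_u)$ a \emph{register} for $l$.

\begin{proof}[Proof of Theorem \ref{lower}(a)]
Let $h=\lfloor m(n-2)/(m+2)\rfloor$, which we may assume positive, and $u=\lfloor2h/m\rfloor+1$. We use $h+1$ coordinates for the path and $u-1$ for the clock; note that $h+u\le n-1$. Let $\tq$ be the denominator of a convergent of the irrational number $\theta=\nu_2/\nu_1$. Put $K=\lceil(2\tq)^{1/h}\rceil$ and $\eta=C\tq^{-2}\simeq K^{-2h}$, with $C$ large.

\emph{The path.} Denote by $\{\cdot\}$ the fractional part, and call the coordinates $(\zeta_0,\dots,\zeta_{h-1},y)$. For $|\lambda|\le\eta$ set
\[
\zeta_i(\lambda)=\nu_1\{K^i\theta\}+K^i\lambda .
\]
Then $\zeta_0-\nu_2+\lfloor\theta\rfloor\nu_1=\lambda$. Also, $\zeta_i-K\zeta_{i-1}$ is $\nu_1$ times an integer of size $O(K)$, independent of $\lambda$. These relations span the $\zeta$ coordinates, so the segments $\lambda\mapsto(\zeta(\lambda),y)$ with constant $y$ are resonant.

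For an integer $A\in[\tq,2\tq)$, written $A=\sum_{i<h}A_iK^i$ in base $K$, set $y_A(\lambda)=\nu_1\{A\theta\}+A\lambda$. Again $y_A(\lambda)-\sum_iA_i\zeta_i(\lambda)$ is $\nu_1$ times an integer of size $O(K)$, independent of $\lambda$. So the segments $\lambda\mapsto(\zeta(\lambda),y_A(\lambda))$ are resonant too.

Going out along a segment of the second kind and back along one of the first kind, we join $(\zeta(0),y_A(0))$ to any $(\zeta(0),y)$ with $|y-y_A(0)|\le\tq\eta=C/\tq$. The points $\{A\theta\}$, $\tq\le A<2\tq$, leave gaps of length $O(1/\tq)$ in $[0,1]$. Thus $O(\tq)$ resonant segments take $y$ from $0$ to $\nu_1$.

\emph{The clock.} By Dirichlet's theorem there is $l\ne0$ with $\|l\|\lesssim K^u$ and $|l\cdot\nu|\lesssim K^{-u(m-1)}$. Since $\nu$ is Diophantine, $|l\cdot\nu|\ge K^{-O(1)}$. Modify the register of $l$ by setting $z_i=l^{(i)}\cdot\nu-K^{i-u}\,l\cdot\nu$. Now $z_u=0$, so we delete this coordinate, and we hold the other $u-1$ fixed. The relations \eqref{horner} still hold, except that the first has an error
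\[
K^{1-u}|l\cdot\nu|\lesssim K^{1-um}\le K^{-2h}.
\]
For large $C$ they are all resonant, and their weighted sum is the vector $(0,-l)$. Proposition \ref{orbits} gives $B^*\ge2h$.
\end{proof}

For the other two statements the magnification is used several times, with the same coordinates.

\begin{lemma}\label{odometer}
Let $h,s,u_1,\dots,u_s$ be positive integers with $n\ge h+s+2+\sum_iu_i$. Suppose that for arbitrarily large $K$ there are $l_1,\dots,l_s\in\Z^m$ with
\[
\|l_i\|\lesssim K^{u_i},\qquad 0<\gamma_i:=l_i\cdot\nu\simeq K^{-ih}.
\]
Then $B^*\ge sh$.
\end{lemma}

\begin{proof}
Let $\eta=CK^{-sh}$ with $C$ large. We hold fixed a register for each $l_i$. Since $\gamma_s\le\eta$, the last coordinate of the register of $l_s$ is resonant by itself. Together with \eqref{horner} this provides a clock.

The path will move in $D=h+s+1$ further coordinates, which we now denote by $x\in\R^D$. Call $k\in\Z^D$ \emph{available} on a segment if $\|k\|\lesssim K$ and if $|k\cdot x-\sum_ib_i\gamma_i|\le\eta$ on it, for some integers $b_i=O(K)$. Each $\gamma_i$ is a coordinate of a register, and the relations \eqref{horner} span all the register coordinates. So a segment is resonant whenever its direction is spanned by available vectors.

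Define $v\in\R^D$ by $v_j=K/(K+j)$, and let $\mathbf e_j$ be the standard basis. For $S\subset\{1,\dots,D\}$, a subscript $S$ denotes the projection on $\R^S$. If $\#S\ge h+1$, then
\begin{equation}\label{basis}
\R^S\text{ is spanned by integer vectors with }\|k\|\lesssim K\text{ and }|k\cdot v|\lesssim K^{-h}.
\end{equation}
Indeed, the vectors $(K+j)\mathbf e_j-(K+j')\mathbf e_{j'}$, with $j,j'\in S$, span $\R^S\cap v^\perp$. The partial fraction expansion of $\prod_{j\in S}(K+j)^{-1}$ gives one more integer vector, independent of $K$, with $k\cdot v\simeq K^{1-\#S}$.

Put $\gamma_0=1$. Let $\mathcal T$ be the set of integer vectors within distance $1$, in the sup norm, of the segment $\{\lambda v:0\le\lambda\le2\max_{i<s}\gamma_i/\gamma_{i+1}\}$. For $k$ as in \eqref{basis} and $\mathbf a\in\mathcal T$, the integer $k\cdot\mathbf a$ is $O(K)$. Set $\mathcal X_0=\{0\}$ and $\mathcal X_i=\gamma_1\mathcal T+\dots+\gamma_i\mathcal T$. We prove the following for $i=s-1,\dots,0$.

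\smallskip
\noindent\emph{Claim$(i)$. Let $\#S\ge D-i$, $j\in S$, $0\le y\le\gamma_i$ and $x_S\in(\mathcal X_i)_S$. Then $x$ is joined to $x+y\mathbf e_j$ by a resonant path of diameter $O(\gamma_i)$.}
\smallskip

Write $S'=S\setminus\{j\}$. For $i=s-1$ we have $\#S'\ge h+1$. With $\lambda=y/v_j$, follow the two segments
\[
x\ \longrightarrow\ x+\lambda v_S\ \longrightarrow\ x+\lambda v_S-\lambda v_{S'}=x+y\mathbf e_j .
\]
Since $\lambda K^{-h}\lesssim K^{-sh}$, the vectors \eqref{basis} for $S$ are available on the first segment, and those for $S'$ on the second. This proves Claim$(s-1)$.

For $i<s-1$ write $y=A\gamma_{i+1}+y'$, with $A$ an integer and $0\le y'<\gamma_{i+1}$. Let $\mathbf a=\lfloor Av/v_j\rfloor$, whose $j$-th component is $A$. By following $\lfloor\lambda v\rfloor$ as $\lambda$ grows, we go from $0$ to $\mathbf a$ within $\mathcal T$ in $O(K^h)$ moves, each adding $1$ to one coordinate. Apply Claim$(i+1)$ with the set $S$ to each move in a coordinate of $S$, and then once more with $y'$. This joins $x$ to
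\[
x+\gamma_{i+1}\mathbf a_S+y'\mathbf e_j=(x+y\mathbf e_j)+\gamma_{i+1}\mathbf a_{S'} .
\]
In the same way, Claim$(i+1)$ with the set $S'$ joins $x+y\mathbf e_j$ to this point. Running the second path backwards proves Claim$(i)$.

Claim$(0)$ joins $0$ to $\mathbf e_1$, and Proposition \ref{orbits} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
Fix $\epsilon>0$. For every $\gamma\in(0,1]$ there is $l\in\Z^m$ with
\begin{equation}\label{scale}
\gamma/2\le l\cdot\nu\le\gamma,\qquad \|l\|\lesssim\gamma^{-\frac1{m-1}-\epsilon}.
\end{equation}
Indeed, Dirichlet's theorem gives $l'$ with $0<l'\cdot\nu\le\gamma$ and $\|l'\|\lesssim\gamma^{-1/(m-1)}$. The Diophantine condition gives $l'\cdot\nu\gtrsim\gamma^{1+\epsilon}$, and we take a suitable multiple of $l'$.

Let $h=\lfloor n/2\rfloor-s-1$, which we may assume positive. By \eqref{scale} with small $\epsilon$, the vectors required in Lemma \ref{odometer} exist with $u_i=\lfloor ih/(m-1)\rfloor+1$. For $s\le\sqrt m$ one has $s(s+1)\le2(m-1)$, so $\sum_iu_i\le h+s$. The lemma gives $B^*\ge sh$.

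Next let $0<B<m-1$ and $\eta=K^{-B}$. Given $x_1\in[0,1]$, subtract from it $O(\log K)$ numbers of the form \eqref{scale}, at least halving the remainder each time. For small $\epsilon$ this gives $l$ with $\|l\|\le K$ and $|x_1-l\cdot\nu|\le\eta/2$. So every subinterval of $[0,1]$ of length $\eta/2$ on the $x_1$ axis is a resonant segment. The single vector $(0,l)$ given by \eqref{scale} with $\gamma=\eta$ is a clock. Hence $B^*\ge B$, and we let $B$ tend to $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(c)]
Fix $s\le m-1$ with $h=n-2s-2\ge1$. For $K_0\in\mathbb N$, consider the set of $\nu$ for which there are $K\ge K_0$ and $l_1,\dots,l_s\in\Z^m$ with $\|l_i\|\le K$ and $K^{-ih}<l_i\cdot\nu<2K^{-ih}$. This set is open. It is also dense. Indeed, a rational vector $\nu^0$ is orthogonal to $s$ independent integer vectors $l_i$, and the equations $l_i\cdot\nu=\frac32K^{-ih}$ have solutions tending to $\nu^0$ as $K\to\infty$. The intersection of these sets over $K_0$ and $s$ is residual, and on it Lemma \ref{odometer} applies with $u_i=1$.
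\end{proof}

\end{document}
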